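# Matching Queues with Reneging: Near-Optimal Control on Arbitrary Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a matching queue with $n$ types, an arbitrary compatibility graph and type-dependent reneging rates. If the best policy leaves a fraction $\varepsilon$ of the agents unmatched, we construct in polynomial time a policy that leaves a fraction $O(\varepsilon\log^2 n\,\log^4(n/\varepsilon))$ unmatched. There is no additive error and no assumption on load or market thickness. Estimating $\varepsilon$ within a factor $c\log n$ is NP-hard. The policy comes from cut conditions that describe, up to logarithmic factors, which matching rates and queue lengths are achievable.

## 1 Introduction

Agents of $n\ge2$ types arrive to a matching queue as independent Poisson streams. The types are the vertices of a compatibility graph $G=(V,E)$, which may have odd cycles and loops. Type $i$ arrives at rate $\lambda_i>0$, and we choose the time unit so that $\sum_i\lambda_i=1$. A waiting agent of type $i$ reneges at rate $\theta_i\in[0,\infty]$, where $\theta_i=\infty$ means that the agent can be matched only on arrival. A policy knows the rates and the past, and may randomize. At any time it may match two compatible agents who are present, or dismiss an agent. Its *loss* is the long-run fraction of agents left unmatched. The one-sided and two-sided N-systems of Castro, Nazerzadeh and Yan (2020) are special cases.

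Our main result is a policy whose loss is within a *polylogarithmic factor of the optimal loss* on every such system. To our knowledge it is the first guarantee of this kind. Holding and matching costs may be added to the objective. For general rewards, we come within a constant factor of the optimal regret, up to an arbitrarily small additive error, when patience is stretched by a polylogarithmic factor.

The main obstacle is that the market may be thin type by type. An optimal policy may hold far fewer than $n$ agents in total, and some types cannot wait at all. Keeping a safety stock of every type is then too costly or impossible. Instead, we give each waiting agent a fractional plan over future partners and times. Weighted by inverse survival probabilities, these plans evolve linearly with martingale noise, even when almost all queues are empty. We cancel this noise exactly by solving a flow problem at each time scale.

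In ride-sharing or organ allocation, types are numerous and a well-run system matches most of its agents. A guarantee of half the optimal throughput then says little: where the best policy loses one agent in a thousand, it allows the loss of one in two. Approximating the loss asks for a policy that is nearly perfect whenever some policy is.

**Related work.** Four lines of research bear on this paper.

**Product forms and design.** Castro et al. (2020) find the steady state of the N-system with reneging under first-come-first-served (FCFS) matching. They name type-dependent reneging, general graphs and system design as the next problems. FCFS product forms on general graphs appear in Gardner and Righter (2020) and Moyal et al. (2021), and Afèche et al. (2022) optimize the graph under FCFS in heavy traffic. We compare against all policies, in the spirit of the achievable region method of Coffman and Mitrani (1980).

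**Approximating the reward.** Following Aouad and Sarıtaç (2022) and others, Arnosti et al. (2026) obtain the optimal ratio $1/2$ against the omniscient reward. In one-sided systems, AmaniHamedani et al. (2024) exceed $1-1/e$ against the optimal policy, and AmaniHamedani et al. (2025) give an approximation scheme for a constant number of queues. Yan and Varma (2026) rule out such a scheme for the optimal throughput in general. None of these results bounds the ratio of losses on general graphs.

**Loss and regret.** Akbarpour et al. (2020) study the loss under symmetric random compatibility. Kohlenberg and Gurvich (2025) find its scaling laws on a single edge. Aveklouris et al. (2025) prove large-market optimality. He et al. (2026) bound the regret of a longest-queue policy on general graphs by $O((n/g)\log(n/g))$ under a general position gap $g$, and by the square root of the market size without one. These bounds do not compare with the optimal regret of the same instance. Mari et al. (2022) obtain a constant ratio for distance plus delay in a metric space, without reneging.

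**Hierarchical balancing.** Bansal and Feldheim (2022) use Räcke's decompositions to allocate balls on a graph with polylogarithmic imbalance, and Kanoria (2025) uses a spatial hierarchy for dynamic matching. We borrow the idea of correcting imbalances scale by scale, and we use the theorem of Räcke (2008) to reduce the number of cuts that must be controlled.

**Organization.** Section 2 treats the loss and Section 3 treats general rewards. Section 4 lists open problems. Proofs are in Appendix A.

## 2 Minimizing the Loss

### 2.1 Performance Space Representation

Fix a policy and a horizon $H$, starting from an empty system. We use three averages.

- $x^H_{ij}$ is the expected number of matches per unit time whose earlier agent has type $i$ and whose later agent has type $j$. It is zero unless $ij\in E$.
- $q_i^H$ is the time-average expected number of waiting type $i$ agents.
- $\ell_i^H$ is the expected number of type $i$ agents, per unit time, who arrive by $H$ and are not matched by $H$.

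Given $h_i,c_{ij}\ge0$, define
$$z(x,q,\ell)=\sum_i\ell_i+\sum_ih_iq_i+\sum_{i,j}c_{ij}x_{ij}.$$
The *cost* of the policy is $\limsup_H z(x^H,q^H,\ell^H)$, and $\mathrm{OPT}\le1$ is the infimum over policies. When $h=c=0$ the cost is the loss.

Let $T\ge n$ be a power of four, and put $L=\log_2T$ and $\psi(m)=\min(m,\sqrt m)$. For $U\subseteq V$ let $\lambda(U)=\sum_{i\in U}\lambda_i$. For $\sigma\in\{-1,0,1\}^V$ let $\lambda(\sigma)=\lambda(\operatorname{supp}\sigma)$. Consider the following conditions on $(x,q,\ell)\ge0$, with $x$ supported on $E$:
$$\ell_i+\sum_j(x_{ij}+x_{ji})=\lambda_i,\tag{1}$$
$$x_{ij}\le\lambda_jq_i,\qquad q_i\le\sqrt T,\tag{2}$$
$$t\sum_i\ell_i|\sigma_i|+\sum_{i\in F}\Big(2q_i|\sigma_i|+t\sum_jx_{ij}|\sigma_i+\sigma_j|\Big)+t\sum_{i\notin F}\sum_jx_{ij}\big(|\sigma_i|+|\sigma_j|\big)\ \ge\ \tfrac16\psi\big(t\lambda(\sigma)\big),\tag{3}$$
$$\theta_iq_i\le\ell_i\qquad(q_i=0\text{ if }\theta_i=\infty).\tag{4}$$
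Condition (3) is imposed for all $0<t\le T$, all $\sigma\in\{-1,0,1\}^V$ and all $F\subseteq V$. Let $\mathrm{LP}(T)$ be the minimum of $z$ subject to (1)–(4).

**Proposition 1.** *For any policy, every limit point of $(x^H,\min(q^H,\sqrt T),\ell^H)$ satisfies (1)–(4), even with $1/3$ in place of $1/6$ in (3). Hence $\mathrm{LP}(T)\le\mathrm{OPT}$.*

Constraints like (1), (4) and the first part of (2) appear in Aouad and Sarıtaç (2022). The cut condition (3) is what we add. Think of $\sigma$ as $+1$ on some supply types and $-1$ on some demand types. Their arrivals in a window of length $t$ are out of balance by at least order $\psi(t\lambda(\sigma))$. The imbalance must be absorbed by queues, by matches that leave the set, or by losses. For example, take a single edge with common reneging rate $\theta\in[1/T,1]$. Choosing $\sigma=(1,-1)$, $F=V$ and $t=1/\theta$ shows that the loss is at least $\sqrt\theta/18$.

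### 2.2 The System without Reneging

We next prove an approximate converse to Proposition 1 when nobody reneges. Throughout,
$$K=\Theta(\log^2n\,\log^4T)$$
is a power of two with a large enough absolute constant. An *epoch* is a run of $T$ consecutive arrivals that starts empty and ends with the dismissal of everyone still waiting.

**Proposition 2.** *Suppose nobody reneges, and let $(x,q,\ell)$ satisfy (1) and (2). In time polynomial in the input size and $\log T$, one can either find a violated constraint (3) or construct a policy for one epoch with the following properties.*

1. *After each arrival, the expected number of waiting type $i$ agents is at most $3Kq_i$.*
2. *The expected number of $(i,j)$ matches is at most $\frac32Tx_{ij}$.*
3. *The expected number of unmatched type $i$ agents is at most $\frac32T\ell_i+\delta_i$, where $\delta_i\ge0$ and $\sum_i\delta_i\le6Kn\sqrt T+1$.*
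4. *Given the past, any agent of type $i$ who is kept waiting is matched to type $j$ at the next arrival with probability at least $x_{ij}/(6Kq_i)$.*

*The policy uses $\mathrm{poly}(n,T)$ arithmetic operations per arrival.*

The construction has six steps.

**Step 0: waiting times.** Number the arrivals $u=0,\dots,T-1$ and call them *rounds*. Their types are i.i.d. with law $\lambda$. Put $x_i=\sum_jx_{ij}$. If $x_i=0$, type $i$ never waits, and we set $\tau_i=\infty$ and $x_i\tau_i=0$. Otherwise let $\tau_i$ be the least power of two that is at least $Kq_i/x_i$. By (2),
$$\tau_i\ge K,\qquad Kq_i\le x_i\tau_i\le2Kq_i,\qquad \frac{x_{ij}}{x_i\tau_i}\le\frac{\lambda_j}{K}.\tag{5}$$
Let $p_i(k)=\tau_i^{-1}(1-1/\tau_i)^{k-1}$ for $k\ge1$.

**Step 1: tickets.** For every type $i$ with $x_i>0$ and every integer $s$ there is a *ticket* $a=(i,s)$. Tickets with $s<0$ are *dummies*. The policy maintains a *plan*, made of numbers $\mu_a(j,v)$ and $\ell_j(v)$, where $\mu_a(j,v)=0$ for $v\le s$. Think of $\mu_{(i,s)}(j,v)$ as the probability that arrival $s$ has type $i$ and is matched to arrival $v$, of type $j$. The *base plan* is
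$$\bar\mu_{(i,s)}(j,v)=x_{ij}\,p_i(v-s),\qquad \bar\ell_j(v)=\ell_j.$$
We start from the base plan, and each round begins with an edit. The edits will keep every entry between $\frac12$ and $\frac32$ times its base value. Write $\mu^u$ for the plan after the edit of round $u$, and put
$$R_a(u)=\sum_j\sum_{v>u}\mu^u_a(j,v).$$

At the start of round $u$, ticket $a=(i,s)$ has *weight* $W_a(u)=1$ if $s<0$ or $s\ge u$. Otherwise $W_a(u)=1/R_a(u-1)$ if a waiting agent holds the ticket, and $W_a(u)=0$ if not. In round $u$ the arrival has type $j$ and is treated in one of three ways, with these joint probabilities.

- With probability $W_a(u)\mu_a^u(j,u)$ it *redeems* ticket $a$. It is matched to the holder, or dismissed if $a$ is a dummy.
- With probability $R_{(j,u)}(u)$ it receives ticket $(j,u)$ and waits.
- With probability $\ell_j(u)$ it is dismissed.

The edit of round $u$ will preserve $\sum_j\sum_{v\ge u}\mu_a(j,v)$ for all tickets with $s<u$. A held ticket therefore survives round $u$ with probability $R_a(u)/R_a(u-1)$. It follows that *every weight is a martingale with mean one*.

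**Step 2: the balance condition.** Using the current plan and weights, define the *usage* of type $j$ in a round $v$ that has not yet been played:
$$\Gamma_j(v)=\sum_aW_a\,\mu_a(j,v)+\sum_{k,v'}\mu_{(j,v)}(k,v')+\ell_j(v).\tag{6}$$
Step 1 can be carried out exactly when $\Gamma_j(u)=\lambda_j$ for all $j$ after the edit of round $u$. Initially $\Gamma_j(v)=\lambda_j$, by (1). The changes in the weights add the error
$$\xi_j(v)=\sum_{u<v}\sum_a\big(W_a(u+1)-W_a(u)\big)\,\mu_a^u(j,v),\tag{7}$$
which is known when round $v$ begins. The edits must cancel it.

**Step 3: time scales.** Consider the dyadic intervals $I=[kt,(k+1)t)\subseteq[0,T)$, where $t$ is a power of two. Let $\nu_I$ be the uniform distribution on the integers of $I+2t$ if $t\ge2$, and the point mass on $I$ if $t=1$. For $t<T$, let $I^+$ be the dyadic interval of length $2t$ containing $I$, and put
$$\phi_I=\nu_I-\nu_{I^+},\qquad \xi_I=\sum_{v\in I}\xi(v)\in\mathbb R^V.$$
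At the start of the last round $u_I$ of $I$, we will edit the plan so that $\Gamma(v)$ changes by $-\xi_I\,\phi_I(v)$ for all $v\ge u_I$. These corrections telescope to $-\xi(v)$.

**Step 4: routing the error.** Fix such an interval $I$, of length $t$, and let $u=u_I$. Call type $i$ *fast* if $\tau_i\le t$ and *slow* otherwise. Put
$$\hat\rho_j=t\sum_{a\text{ of slow type}}W_a(u)\,\bar\mu_a(j,u),\qquad \hat g_j=t\ell_j+x_j\min(t,\tau_j)+\hat\rho_j,\qquad\gamma=10^{-4}/L.$$
With $e_i$ denoting unit vectors, find $\beta$ and $f$ such that
$$-\xi_I=\sum_i\beta_i\hat g_ie_i+\sum_{i\text{ fast}}\sum_jf_{ij}(e_i+e_j),\qquad|\beta_i|\le\gamma,\quad|f_{ij}|\le\gamma tx_{ij}.\tag{8}$$
This is a maximum flow problem. If it has no solution the policy *aborts*: it dismisses all waiting agents and all remaining arrivals of the epoch, and the weights are frozen.

**Step 5: editing the plan.** Write $\phi=\phi_I$ and make four changes.

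- **(E1)** Add $\beta_it\ell_i\phi(v)$ to $\ell_i(v)$.
- **(E2)** For slow $i$, add $\beta_itx_{ij}\phi(s)/\tau_i$ to $\mu_{(i,s)}(j,v)$ whenever $u+5t<v\le u+5t+\tau_i$.
- **(E3)** For each ticket $a$ of slow type with $s<u$, add $\beta_jt\,\bar\mu_a(j,u)\phi(v)$ to $\mu_a(j,v)$.
- **(E4)** For fast $i$, cut time into blocks $[k\tau_i,(k+1)\tau_i)$. Let $\phi[k]$ be the sum of $\phi$ over block $k$, and let $\Phi[k]=\sum_{k'\le k}\phi[k']$. For each $j$ put $b_{ij}=\beta_i\tau_ix_{ij}$. For $s$ in block $k$, add to $\mu_{(i,s)}(j,v)$ the amount
$$\begin{cases}\big(f_{ij}\phi[k]+f_{ij}\phi[k+1]-b_{ij}\Phi[k-1]\big)/\tau_i^2,& v\text{ in block }k+1,\\[2pt] \big(b_{ij}\Phi[k]-f_{ij}\phi[k+1]\big)/\tau_i^2,& v\text{ in block }k+2.\end{cases}$$

Lemma 1 in the appendix shows that these edits have all the properties promised above. The rest of the proof shows that aborts are rare. Individual queues need not be close to their means, and they may be empty almost always.

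### 2.3 The Impact of Reneging

With reneging, we run the same policy and ignore abandonments. An agent who reneges keeps its ticket, and the arrival that redeems it is dismissed. Each abandonment thus costs at most two agents. This gives our main result.

**Theorem 1.** *For every graph, all arrival and reneging rates, and every power of four $T\ge n$,*
$$\mathrm{LP}(T)\le\mathrm{OPT}\le8K\big(\mathrm{LP}(T)+n/\sqrt T\big).$$
*If $\mathrm{OPT}>0$, one can construct a policy of cost at most*
$$C\,\log^2n\;\log^4(n/\mathrm{OPT})\cdot\mathrm{OPT},$$
*where $C$ is an absolute constant. The construction takes time polynomial in the input size and $\log(1/\mathrm{OPT})$. The policy uses $\mathrm{poly}(n,1/\mathrm{OPT})$ arithmetic operations per arrival.*

The construction also estimates $\mathrm{OPT}$ within the same factor. That factor is $O(\log^6n)$ when $\mathrm{OPT}\ge n^{-O(1)}$, and in this range one logarithm is unavoidable.

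**Proposition 3.** *There is $c_0>0$ such that estimating the optimal loss within a factor $c_0\log n$ is NP-hard, even on bipartite graphs with optimal loss at least $n^{-O(1)}$.*

The proof adapts the vertex cover construction of Yan and Varma (2026) to set cover.

## 3 General Rewards

Theorem 1 is informative when most agents can be matched. In an unbalanced market, or with unequal rewards, the natural objective is the part of the reward that is lost to impatience.

Let an $(i,j)$ match earn $r_{ij}\in[0,1]$. Let $\mathrm{FL}$ be the fluid value, that is, the maximum of $\sum r_{ij}x_{ij}$ subject to (1). The *regret* of a policy is $\limsup_H(\mathrm{FL}-\sum r_{ij}x^H_{ij})$. Let $\mathrm{REG}(\theta)$ be the optimal regret at reneging rates $\theta$. Let $\bar\theta$ be one plus the largest finite reneging rate, with $\bar\theta=1$ if there is none.

**Theorem 2.** *For every $\delta\in(0,1/2)$ there are a factor $K'=O(\log^2n\,\log^4(n\bar\theta/\delta))$ and a policy whose regret at reneging rates $\theta/K'$ is at most*
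$$3\,\mathrm{REG}(\theta)+\delta.$$
*The policy is constructed in time polynomial in the input size and $\log(1/\delta)$. It uses $\mathrm{poly}(n,\bar\theta,1/\delta)$ arithmetic operations per event.*

No general position assumption is needed. Abandonments can no longer be ignored, because a cheap agent who reneges could take a valuable partner with it. We instead treat each abandonment as a planned match with an artificial type. Property 4 of Proposition 2 makes this possible.

## 4 Concluding Remarks

Up to logarithmic factors, the cut conditions (3) and the elementary constraints (1), (2) and (4) determine the optimal performance of a matching queue with reneging. Three questions remain.

**The logarithms.** For inverse-polynomial losses, the best factor lies between $\log n$ and $\log^6n$ unless P = NP. We do not know whether the dependence on $1/\mathrm{OPT}$ can be removed, or whether Theorem 2 has a multiplicative form at unchanged patience.

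**Simple policies.** Our constants are large and our policy is elaborate. The bound $\mathrm{LP}(T)$ offers a benchmark for finding the graphs on which FCFS or a longest-queue rule is already near-optimal.

**General patience.** The construction of Section 2.2 does not depend on the patience distributions, but the comparison with the optimum uses (4). Other distributions seem to call for several waiting-time scales per type.

## A Additional Results

We use two published results. Below, $C$ denotes absolute constants.

**Fact 1** (Räcke 2008, in the congestion approximator form of Sherman 2013). *Take a connected undirected network with $N\ge2$ vertices, positive capacities and a root. There is a family $\mathcal R$ of $N^{O(1)}$ sets of non-root vertices such that, for every real vector $y$ on the non-root vertices,*
$$\max_S\frac{|y(S)|}{\operatorname{cap}(S)}\le\alpha\max_{S\in\mathcal R}\frac{|y(S)|}{\operatorname{cap}(S)},\qquad\alpha=O(\log N).$$
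*Here $S$ ranges over nonempty sets of non-root vertices, $y(S)$ is the sum of $y$ over $S$, and $\operatorname{cap}(S)$ is the capacity leaving $S$. For rational capacities, $\mathcal R$ is computable in polynomial time.*

**Fact 2** (Freedman 1975). *Let a martingale start at zero, with increments at most $b$ in absolute value and predictable quadratic variation at most $w$. Its final value exceeds $\sqrt{2wy}+by$ in absolute value with probability at most $2e^{-y}$.*

### Proof of Proposition 1

Fix $H>T$ and drop the superscripts. Equation (1) counts arrivals. The expected number of type $i$ abandonments is $\theta_iq_iH$, which gives (4). The earlier agent of an $(i,j)$ match was waiting when the later one arrived. The expected number of pairs with this property is $\lambda_jq_iH$, so $x_{ij}\le\lambda_jq_i$.

For (3), put $m=t\lambda(\sigma)$. Let $D(s)$ be the sum of $\sigma$ over the types of the agents arriving in $(s,s+t]$. It is compound Poisson, and its characteristic function at $\omega$ has modulus $e^{-m(1-\cos\omega)}$. Take $\omega=\min(1,m^{-1/2})$, so that $1-\cos\omega\ge0.45\,\omega^2$. Since $|y|\ge1-\cos y$,
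$$\mathbb E|D(s)|\ge\frac{1-e^{-0.45\min(m,1)}}{\omega}\ge\tfrac13\psi(m).$$

Now bound $\int_0^{H-t}|D(s)|\,ds$ along each path. An unmatched type $i$ agent contributes at most $t|\sigma_i|$. Consider a matched pair of types $(i,j)$ arriving at times $s_1<s_2$, and let $\mathbf 1_1,\mathbf 1_2$ indicate whether these times lie in $(s,s+t]$. If $i\notin F$, bound its contribution by $t(|\sigma_i|+|\sigma_j|)$. If $i\in F$, write
$$\sigma_i\mathbf 1_1+\sigma_j\mathbf 1_2=\sigma_i(\mathbf 1_1-\mathbf 1_2)+(\sigma_i+\sigma_j)\mathbf 1_2,$$
so that the pair contributes at most $2|\sigma_i|(s_2-s_1)+t|\sigma_i+\sigma_j|$. The gaps $s_2-s_1$ of the pairs with earlier type $i$ sum to at most the total waiting time of type $i$. Taking expectations, the left side of (3) is at least $(1-t/H)\psi(m)/3$.

Finally, replace $q_i$ by $\min(q_i,\sqrt T)$. This preserves (4), and it preserves $x_{ij}\le\lambda_jq_i$ because $x_{ij}\le\lambda_j$. If it changes the left side of (3), that side is still at least $2\sqrt T\ge\psi(m)$. It does not increase $z$. Let $H\to\infty$. The argument needs only $\sum_i\lambda_i\le1$, which we use later. ∎

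### Proof of Proposition 2

We use Lemmas 1 and 2, which follow this proof.

*Two networks.* Fix a scale $t\in\{1,2,4,\dots,T/2\}$. Put $\rho_j=t\sum_{i\text{ slow}}x_{ij}$ and $g_j=t\ell_j+x_j\min(t,\tau_j)+\rho_j$. Define
$$A(\sigma)=\sum_ig_i|\sigma_i|+t\sum_{i\text{ fast}}\sum_jx_{ij}|\sigma_i+\sigma_j|,$$
$$\bar A(U)=\sum_{i\in U}g_i+t\sum_{i\text{ fast}}\sum_jx_{ij}\,|\mathbf 1_U(i)-\mathbf 1_U(j)|.$$
Note that $\bar A(\operatorname{supp}\sigma)\le A(\sigma)$.

The function $\bar A$ is the cut capacity of a network $\bar{\mathcal N}$ on $V$ and a root, in which $i$ is joined to the root with capacity $g_i$.

Let $\mathcal N$ have a root and vertices $(i,+)$ and $(i,-)$, each joined to the root with capacity $g_i$. For fast $i$ and every $j$, join $(i,+)$ to $(j,-)$ and $(i,-)$ to $(j,+)$, each with capacity $tx_{ij}$. For a set $S$ put $\sigma^S_i=\mathbf 1_S(i,+)-\mathbf 1_S(i,-)$. Then $\operatorname{cap}(S)\ge A(\sigma^S)$, with equality if $S$ contains at most one copy of each type.

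Both networks are connected: if $g_j=0$, then by (1) $j$ is joined to a fast type $i$, and $g_i>0$. Let $\mathcal R$ and $\bar{\mathcal R}$ be the families of Fact 1 for $\mathcal N$ and $\bar{\mathcal N}$, with a common $\alpha=O(\log n)$.

*Capacity bounds.* For each scale $t$ and each $S\in\mathcal R$, test (3) with time $2t/K$, vector $\sigma^S$, and $F$ the set of fast types. If a test fails, return that constraint. Otherwise multiply it by $K/2$ and use (5). With $m=t\lambda(\sigma^S)$, this gives
$$A(\sigma^S)\ge\tfrac16\min\big(m,\sqrt{Km/2}\big)\ge\tfrac1{10}\min\big(m,\sqrt{Km}\big).\tag{9}$$
The slack in the constant lets us round the right side of (3) down to a rational. We make no other use of (3).

Next, for every $U\subseteq V$ and $m=t\lambda(U)$,
$$\bar A(U)\ge\tfrac13\min(m,K).\tag{10}$$
To see this, expand $m$ using (1). Every term is counted in $\bar A(U)$, except the terms $2tx_{ij}$ with $i$ fast and $i,j\in U$. By (2) and (5), these sum to at most $2m\sum_{i\in U\text{ fast}}q_i\le2m\bar A(U)/K$. Hence $m\le\bar A(U)(1+2m/K)$, which gives (10).

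*The noise is small.* Let $\hat\rho(v)$ be the vector of Step 4 at scale $t$, evaluated at the start of round $v$. We apply Lemma 2 in two ways.

First, take $\sigma=\sigma^S$ with $S\in\mathcal R$, and a dyadic interval $I$ of length $t$. Use case (a) with $U=\operatorname{supp}\sigma$, $B=2m$ and
$$\chi_a(u)=\sum_{v\in I,\,v>u}\sum_j\sigma_j\mu_a^u(j,v).$$
The stopping rule removes no round that is played, because in such a round $\sum_aW_a(u)\bar\mu_a(U,u)\le2\lambda(U)$ by the balance condition. So the martingale is $\sigma\cdot\xi_I$. By (9), $J\le\sqrt{Jm}\le10A(\sigma)/\sqrt K$.

Second, take $U\in\bar{\mathcal R}$ and a round $v$. Use case (b) with $B=2\bar A(U)$, and $\chi_a(u)=t\bar\mu_a(U,v)$ for $u<v$. If it is not stopped, the martingale equals the sum of $\hat\rho_j(v)-\rho_j$ over $j\in U$. By (10), $J\le3\bar A(U)/K$.

Over all scales there are $T^{O(1)}$ such martingales. Take $y=CL$ in Lemma 2. With probability at least $1-1/T$, each is bounded in absolute value by $\eta A(\sigma)$ or $\eta\bar A(U)$ respectively, where $\eta=CL/\sqrt K$. We choose $K=\Theta(\alpha^2L^4)$ so that $2\alpha\eta\le\gamma$.

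On this event the second stopping rule is never triggered. Indeed, if it was not triggered before round $v$, then $\sum_{j\in U}\hat\rho_j(v)\le\sum_{j\in U}\rho_j+\eta\bar A(U)\le2\bar A(U)$.

*Aborts are rare.* Stay on this event. Apply Fact 1 in $\mathcal N$ to the vector equal to $\pm(\xi_I)_i$ at $(i,\pm)$, and in $\bar{\mathcal N}$ to $\hat\rho-\rho$. For *all* $\sigma$ and $U$ we get
$$|\sigma\cdot\xi_I|\le\alpha\eta A(\sigma),\qquad\Big|\sum_{j\in U}(\hat\rho_j-\rho_j)\Big|\le\tfrac12\bar A(U).$$
Define $\hat A$ and $\hat{\mathcal N}$ like $A$ and $\mathcal N$, with $\hat g$ in place of $g$. The second bound gives $\hat A(\sigma)\ge A(\sigma)/2$. The first then gives $|\sigma\cdot\xi_I|\le\gamma\hat A(\sigma)$ for all $\sigma$.

By the max-flow min-cut theorem, $\hat{\mathcal N}$ with capacities multiplied by $\gamma$ carries a flow with net outflow $\mp(\xi_I)_i$ at $(i,\pm)$. Half the difference of the conservation equations at $(i,+)$ and $(i,-)$ is a solution of (8). Conversely, every solution of (8) gives such a flow. Thus the policy aborts with probability at most $1/T$.

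*Performance.* Weights have mean one, and the plan is at most $\frac32$ times the base plan. So in each round the probability of an $(i,j)$ match is at most $\frac32x_{ij}$. This proves property 2.

Ticket $a=(i,s)$ is held after round $u\ge s$ with probability at most
$$\mathbb E[W_a(u+1)R_a(u)]\le\tfrac32x_i(1-1/\tau_i)^{u-s}.$$
Summing over $s$ gives at most $\frac32x_i\tau_i\le3Kq_i$. This proves property 1.

The third option of Step 1 dismisses at most $\frac32T\ell_i$ type $i$ agents in expectation. Redemptions of dummies account for at most $\frac32\sum_ix_i\tau_i\le3Kn\sqrt T$ agents, and so does the end of the epoch. An abort costs at most $T$ agents, with probability at most $1/T$. This proves property 3.

A held ticket is redeemed by type $j$ with probability $\mu^u_a(j,u)/R_a(u-1)\ge x_{ij}/(3x_i\tau_i)$. With (5), this proves property 4.

For the operation count, dummies of one type have proportional plans and can be merged. Entries with $v\ge T$ matter only through their sums. Each round requires at most $L$ maximum flow computations on $O(n)$ vertices. ∎

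**Lemma 1.** *Until the policy aborts, the edits have these properties.*

1. *An edit in round $u$ preserves $\sum_j\sum_{v\ge u}\mu_a(j,v)$ for every ticket with $s<u$.*
2. *Every entry stays between $\frac12$ and $\frac32$ times its base value.*
3. *After the edit of round $u$, $\Gamma_j(u)=\lambda_j$ for all $j$.*

*Proof.* Fix $I$ of length $t$, and write $u=u_I$ and $\phi=\phi_I$. The function $\phi$ sums to zero, satisfies $|\phi|\le1/t$, and is supported in $[u,u+5t]$. Its partial sums lie in $[-1,1]$, and it is constant on dyadic intervals of length $t$. If $t\ge2$, it vanishes up to round $u+t$. Fast types exist only when $t\ge2$.

It follows that (E2) and (E4) change only tickets with $u\le s\le u+5t$, which still have weight one. Change (E3) sums to zero over $v\ge u$. This proves the first claim.

For the second, note that $\bar\mu_{(i,s)}(j,v)\ge4^{-(v-s)/\tau_i}x_{ij}/\tau_i$, and that $\tau_i\ge2t$ for slow $i$.

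- (E1) changes an entry by at most $\gamma\ell_i$.
- (E2) changes an entry by at most $\gamma x_{ij}/\tau_i$, and only when $v-s\le4\tau_i$.
- (E3) changes an entry by at most $\gamma\bar\mu_a(j,u)\le4^3\gamma\bar\mu_a(j,v)$.
- (E4) changes an entry by at most $3\gamma x_{ij}/\tau_i$, and only when $v-s\le3\tau_i$.

So one interval changes an entry by at most $256\gamma$ times its base value. It does so only if $s$ or $v$ lies in $[u_I,u_I+5t]$, which holds for at most twelve intervals per scale. The total relative change is at most $12L\cdot256\gamma<\frac12$.

For the third claim we compute the effect of each change on (6).

- (E1) adds $\beta_it\ell_i\phi$ to $\Gamma_i$.
- (E2) adds $\beta_itx_i\phi$ to $\Gamma_i$ through the middle term of (6). Its effect on the first term vanishes, because $\sum_s\phi(s)=0$.
- (E3) adds $\beta_j\hat\rho_j\phi$ to $\Gamma_j$.
- In (E4), the changes for fixed $s$ in block $k$ sum over $v$ to $(f_{ij}+b_{ij})\phi[k]/\tau_i=(f_{ij}+b_{ij})\phi(s)$, which is added to $\Gamma_i(s)$. The changes for fixed $v$ in block $k$ sum over $s$ to $f_{ij}\phi[k]/\tau_i=f_{ij}\phi(v)$, which is added to $\Gamma_j(v)$.

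By (8), the total change in $\Gamma(v)$ is $-\xi_I\phi_I(v)$. Hence, after the edit of any round $u$,
$$\Gamma(u)=\lambda+\xi(u)-\sum_{I:\,u_I\le u}\xi_I\phi_I(u).$$
Since $\phi_I(u)=0$ when $u_I>u$, the last sum equals
$$\sum_{v\le u}\xi(v)\sum_{I\ni v,\ |I|<T}\phi_I(u)=\sum_{v\le u}\xi(v)\big(\nu_{\{v\}}(u)-\nu_{[0,T)}(u)\big)=\xi(u).$$
The final equality holds because $\nu_{[0,T)}$ is supported on $[2T,3T)$. ∎

**Lemma 2.** *Fix a scale $t$ and $U\subseteq V$. Put $m=t\lambda(U)$, $J=\min(1,m/K)$ and $\bar\mu_a(U,v)=\sum_{j\in U}\bar\mu_a(j,v)$. Suppose that one of the following holds.*

*(a) $V'=V$, and $\omega$ is the indicator of $t$ consecutive rounds.*

*(b) $V'$ is the set of slow types, and $\omega$ is $t$ times the indicator of one round.*

*Let $a$ range over tickets with type in $V'$, and let $B\ge t\sum_{i\in V'}\sum_{j\in U}x_{ij}$. Let $\chi_a(u)$ be determined before arrival $u$ is seen, with $|\chi_a(u)|\le\frac32\sum_{v>u}\omega(v)\bar\mu_a(U,v)$. Define*
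$$M=\sum_u\sum_a\big(W_a(u+1)-W_a(u)\big)\chi_a(u),$$
*where the sum stops before the first round $u$ with $t\sum_aW_a(u)\bar\mu_a(U,u)>B$. Then for $y\ge1$,*
$$\mathbb P\big(|M|>C(\sqrt{JBLy}+Jy)\big)\le2e^{-y}.$$

*Proof.* Consider a round $u$ that is played. Let $Y_u=\chi_a(u)/R_a(u)$ if a ticket $a$ with type in $V'$ is issued. Let $Y_u=-\chi_a(u)/R_a(u)$ if such a ticket, not a dummy, is redeemed. Otherwise let $Y_u=0$. At most one ticket is issued or redeemed, and all other weight changes are predictable. So the increment of $M$ is $Y_u$ minus its conditional mean.

Put $\pi_i=\sum_{j\in U}x_{ij}/x_i$ and $\kappa_i(u)=\pi_i\sum_{v>u}\omega(v)p_i(v-u)$. In both cases (5) gives
$$\kappa_i(u)\le\pi_i\min(1,t/\tau_i)\le J.$$
Because $p_i$ is geometric and the plan is at least half the base plan, $|\chi_a(u)|/R_a(u)\le3\kappa_i(u)$ for a ticket of type $i$. Thus $|Y_u|\le3J$.

Ticket $(i,u)$ is issued with probability at most $\frac32x_i$. A held ticket $a$ of type $i$ is redeemed with probability at most $\frac32W_a(u)\bar\mu_a(V,u)$, and $\pi_i\bar\mu_a(V,u)=\bar\mu_a(U,u)$. Also $p_i(k)\le1/k$, since $kp_i(k)$ is a binomial probability. Before the sum stops, therefore,
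$$\mathbb E\big[|Y_u|\,\big|\,\text{past}\big]\le\frac92\sum_{v>u}\frac{\omega(v)}{v-u}\Big(\sum_{i\in V'}x_i\pi_i+\sum_aW_a(u)\bar\mu_a(U,u)\Big)\le\frac{9B}{t}\sum_{v>u}\frac{\omega(v)}{v-u}.$$
Since $\sum_v\omega(v)=t$, these bounds sum over $u$ to at most $9B(1+\ln T)$. So $M$ has increments at most $6J$ and predictable quadratic variation at most $27JB(1+\ln T)$. Apply Fact 2. ∎

### Proof of Theorem 1

The lower bound is Proposition 1. For the upper bound, take a point that satisfies (1), (2) and (4) and for which Proposition 2 constructs a policy. Repeat that policy in successive epochs, ignoring abandonments as in Section 2.3. Types with $\theta_i=\infty$ have $q_i=0$ and never wait.

The times between arrivals have mean one and are independent of the types and the ticket process. By property 1 and (4), the expected number of type $i$ abandonments in an epoch is at most $3K\theta_iq_iT\le3K\ell_iT$. Each adds at most two unmatched agents. By the renewal-reward theorem, the cost is at most
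$$\Big(\tfrac32+6K\Big)\sum_i\ell_i+3K\sum_ih_iq_i+\tfrac32\sum_{i,j}c_{ij}x_{ij}+\frac{6Kn\sqrt T+1}{T}\ \le\ 8K\Big(z(x,q,\ell)+\frac n{\sqrt T}\Big).\tag{11}$$
An optimal point of $\mathrm{LP}(T)$ violates no constraint (3), so (11) proves the first statement.

For the construction we use the round-or-cut method of Carr et al. (2000). Given $T$ and a target $\zeta$, run the ellipsoid method (Grötschel et al. 1988) on (1)–(4) and $z\le\zeta$. Check (1), (2), (4) and $z\le\zeta$ directly, and use Proposition 2 as the separation routine for (3). All returned inequalities are valid and have polynomial encoding length. So in polynomial time we either obtain a policy from a point with $z\le\zeta$, or conclude that $\mathrm{LP}(T)>\zeta$.

Do this for $k=0,1,2,\dots$, with $\zeta_k=2^{-k}$ and $T_k$ the least power of four such that $n/\sqrt{T_k}\le\zeta_k$. Let $K_k$ be the corresponding value of $K$. Stage $0$ succeeds, because $x=q=0$, $\ell=\lambda$ is feasible.

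If stage $k$ succeeds, then by (11) its policy costs at most $16K_k2^{-k}$. Then $\mathrm{OPT}\le16K_k2^{-k}$, which forces $\log T_k=O(\log(n/\mathrm{OPT}))$. Hence there is a last successful stage $k$ before the first failure. That failure shows $\mathrm{OPT}\ge\mathrm{LP}(T_{k+1})>2^{-k-1}$. The policy of stage $k$ therefore costs at most $32K_k\,\mathrm{OPT}$, and $T_k=\mathrm{poly}(n/\mathrm{OPT})$. ∎

### Proof of Proposition 3

Take a set cover instance with $N$ elements, $M$ sets and optimum $k^*$. Estimating $k^*$ within some fixed multiple of $\log(N+M)$ is NP-hard (Dinur and Steurer 2014). Put $Q=NM(NM+1)$ and create the following $n=M+N+1$ types, with unnormalized rates.

- Each set is a supply type, with arrival rate $Q$ and reneging rate one.
- Each element is a demand type, with arrival rate $M$ and zero patience. It is compatible with the sets that contain it.
- One further demand type has arrival rate $D=MQ-NM$, never reneges, and is compatible with every set.

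At any time, either the nonempty supply queues form a cover or they do not. In the first case agents renege at rate at least $k^*$. In the second, demand is lost at rate at least $M\ge k^*$. So every policy loses agents at rate at least $k^*$.

Conversely, assign each element to one set of an optimal cover. Keep at most one agent of each set in the cover, and use it only for its assigned elements. These agents renege at a total rate $a\le k^*$. Each such queue is empty at most a fraction $(NM+1)/Q$ of the time, so element demand is lost at a rate $b\le1$.

All other supply arrives at long-run rate $D+b-a$. Match it to the patient demand type when one is waiting, and dismiss it otherwise. These matches occur at long-run rate $\min(D,D+b-a)$. The total matching rate is then $MQ-\max(a,b)$, so agents are lost at rate $2\max(a,b)\le2k^*$.

The total arrival rate is $2MQ=n^{O(1)}$. Hence the optimal loss lies between $k^*/(2MQ)$ and $k^*/(MQ)$. ∎

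### Proof of Theorem 2

By linear programming duality, there is $w\in[0,1]^V$ with $\sum_i\lambda_iw_i=\mathrm{FL}$ and $c_{ij}:=w_i+w_j-r_{ij}\ge0$ on $E$. For any $(x,\ell)$ satisfying (1),
$$\mathrm{FL}-\sum_{i,j}r_{ij}x_{ij}=\sum_iw_i\ell_i+\sum_{i,j}c_{ij}x_{ij}.\tag{12}$$

Add an artificial type $*$ with arrival rate $\bar\theta$ and zero patience, compatible with every original type. Change the time unit so that the total rate is again one. This divides all rates and regrets by $1+\bar\theta$. In the new unit, $\lambda_*\ge\sum_{i\in V}\lambda_i$, and $\lambda_*\ge\theta_i$ for every finite $\theta_i$.

Consider the program that minimizes
$$\sum_{i\in V}w_i(\ell_i+x_{i*})+\sum_{i,j\in V}c_{ij}x_{ij}$$
subject to (1)–(3) for the enlarged graph, $q_i=0$ for types with zero patience, and $x_{i*}\ge\theta_iq_i/2$ for the others.

Its value is at most $\mathrm{REG}(\theta)$. To see this, take a limit point from Proposition 1 for any policy in the original system. For each type with finite $\theta_i$, move an amount $\theta_iq_i/2\le\ell_i/2$ from $\ell_i$ to $x_{i*}$. Put $q_*=0$ and $\ell_*=\lambda_*-\sum_ix_{i*}\ge\lambda_*/2$. Then (1) and (2) hold. The left side of (3) is at least half its old value plus $t\lambda_*|\sigma_*|/2$. The old point satisfied (3) with constant $1/3$, and $\psi$ is subadditive with $\psi(m)\le m$. So the new point satisfies (3). By (12), its objective is at most the regret of the policy.

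Put $\delta'=\delta/(3(1+\bar\theta))$. Choose $T=\mathrm{poly}(n\bar\theta/\delta)$ such that $(6K(n+1)\sqrt T+1)/T\le\delta'$. Run the round-or-cut method with targets $1,\frac12,\frac14,\dots$, until it fails or succeeds with a target at most $\delta'$. This yields a policy as in Proposition 2 for the enlarged system without reneging, from a point with objective at most $2\,\mathrm{REG}(\theta)+\delta'$.

Let $K'=12K$, and let the true reneging rates be $\theta_i/K'$. Rounds occur at rate one, and the outcome probabilities of a round are computed as soon as the previous round ends. By property 4, each waiting type $i$ agent is due to be matched to $*$ at a rate of at least $x_{i*}/(6Kq_i)\ge\theta_i/K'$.

We can therefore record each real abandonment as a round in which $*$ arrives and redeems that agent's ticket. All remaining outcomes involving $*$ are generated by private exponential clocks at the residual rates. When such a clock redeems a ticket, its holder is dismissed. The resulting process has exactly the law required by Proposition 2.

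By (12) and properties 2 and 3, the regret is at most $\frac32(2\,\mathrm{REG}(\theta)+\delta')+\delta'$. Returning to the original time unit gives $3\,\mathrm{REG}(\theta)+\delta$. ∎
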